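\documentclass[12pt]{amsart}

\usepackage[margin=1.20in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pBT}{p_{\mathrm{BT}}}
\newcommand{\pS}{p_{\mathrm{S}}}

\begin{document}

\title[Fast Diffusion Equations]{Two-Sided Smoothing Estimates and Type II Ancient Solutions for Fast Diffusion Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the fast diffusion equation $\partial_tu^p=\Delta u$ with zero Dirichlet condition and an arbitrary nonnegative datum in the weighted space $L^p_{\Phi_1}$. We bound $\|u(\cdot,t)\|_{L^\infty}$ from above and from below by one explicit functional of the datum, with constants depending only on $p$. This gives necessary and sufficient conditions for smoothing and for extinction in finite time. It also recovers the weighted smoothing theorem of Choi, Jiang, Wang and Xiong and decides the cases left open there.

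In addition, for every Sobolev subcritical exponent at or above the Brezis--Turner exponent, we construct classical ancient solutions whose rescalings blow up at a prescribed boundary point.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $p\in(1,\infty)$ and a smooth bounded domain $\Omega\subset\R^n$, $n\geq1$. This paper concerns nonnegative solutions of
\begin{equation}\tag{\textbf{CDP}}\label{eq:CDP}
\begin{cases}
\partial_t u^p=\Delta u&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
General references are V\'azquez \cite{V06,V07} and Bonforte--Figalli \cite{BF24}. We use the exponents
\[
p'=\frac p{p-1},\quad q=\frac{n+1}2,\quad r_c=q(p-1),\quad
\pBT=\frac{n+1}{(n-1)_+},\quad \pS=\frac{n+2}{(n-2)_+}.
\]
Thus $r_c<p$ exactly when $p$ is below the Brezis--Turner exponent $\pBT$.

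Let $(\lambda_1,\Phi_1)$, with $\Phi_1>0$ and $\|\Phi_1\|_{L^2}=1$, be the first Dirichlet eigenpair of $-\Delta$. We write $L^r_{\Phi_1}$ and $L^{r,\infty}_{\Phi_1}$ for the Lebesgue and Marcinkiewicz spaces of the measure $\Phi_1\,\ud x$, the latter with quasinorm $\sup_{k>0}k\,(\int_{\{|f|>k\}}\Phi_1\,\ud x)^{1/r}$. For $0\leq u_0\in L^p_{\Phi_1}$, the \emph{limit solution} of \eqref{eq:CDP} is the increasing limit of the weak solutions with data $\min\{u_0,j\}$. Its extinction time and its regularization time are
\[
T^*(u_0):=\inf\{t>0:u(\cdot,t)=0\},\qquad
T_b(u_0):=\inf\{t>0:u(\cdot,t)\in L^\infty(\Omega)\},
\]
where $\inf\emptyset=\infty$.

Improving on Bonforte--Ibarrondo--Ispizua \cite{BII23}, Choi--Jiang--Wang--Xiong \cite[Theorem 1.1]{CJWX} proved that
\begin{equation}\label{eq:CJWX}
\|u(\cdot,t)\|_{L^\infty(\Omega)}\leq C\,t^{-\frac q{r-r_c}}\|u_0\|_{L^r_{\Phi_1}}^{\frac r{r-r_c}}
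\qquad\text{if }r\geq p\text{ and }r>r_c,
\end{equation}
with an arbitrarily small loss in $q$ when $n=1$. They showed that $r_c$ cannot be lowered when $p\geq\pBT$ is close to $\pBT$, using the singular elliptic solutions of del Pino--Musso--Pacard \cite{DMP07}. By the recent constructions of Ao--Katayama--Wei \cite{AKW} and Song--Zou \cite{SZ}, the same argument now reaches every $p<\pS$. The borderline case $r=r_c>p$ was left open in \cite{CJWX}.

In the whole space, smoothing, extinction and delayed regularization for Marcinkiewicz data were studied by V\'azquez \cite[Chapters 5--6]{V06}; see Boudaoud--de Pablo--Quir\'os \cite{BPQ} for recent counterexamples and for the fractional equation. These results decide whether all data in a given space are regularized, but they do not characterize the individual data that are. Similarly, the usual upper and lower bounds for $T^*$ involve two different norms of $u_0$; see Bonforte--Grillo--V\'azquez \cite[Proposition 5.4]{BGV12}.

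Our first main result is an estimate that is sharp for each datum. For $\lambda\geq0$, let $G_\lambda=(\lambda-\Delta)^{-1}$ be the Dirichlet Green operator, extended through its kernel to nonnegative measurable functions, and let $G=G_0$. Define
\begin{equation}\label{eq:K}
K_\lambda(u_0):=\Big\|\frac{G_\lambda(h^p)}{h}\Big\|_{L^\infty(\Omega)}^{1/p}\in(0,\infty],
\qquad\text{where }h=G_\lambda(u_0^p),
\end{equation}
and set $\Lambda(t):=\inf\{\lambda\geq0:K_\lambda(u_0)\leq t\}$.

\begin{thm}\label{thm:main}
Let $n\geq1$ and $1<p<\infty$. There is a constant $C\geq1$, depending only on $p$, with the following property. If $u$ is the limit solution of \eqref{eq:CDP} with nontrivial datum $0\leq u_0\in L^p_{\Phi_1}$, then for all $\lambda\geq0$ and $t>0$:
\begin{itemize}
\item[(i)] if $K_\lambda(u_0)\leq t/C$, then $\|u(\cdot,t)\|_{L^\infty(\Omega)}^{p-1}\leq\lambda t$;
\item[(ii)] if $\|u(\cdot,t)\|_{L^\infty(\Omega)}^{p-1}\leq\lambda t$, then $K_\lambda(u_0)\leq Ct$.
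\end{itemize}
Consequently, with values in $[0,\infty]$,
\begin{gather}
t\,\Lambda(Ct)\leq\|u(\cdot,t)\|_{L^\infty(\Omega)}^{p-1}\leq t\,\Lambda(t/C)\qquad\text{for all }t>0,\label{eq:two-sided}\\
C^{-1}K_0(u_0)\leq T^*(u_0)\leq CK_0(u_0).\label{eq:extinction}
\end{gather}
Moreover, $u(\cdot,t)$ is bounded for every $t>0$ if and only if $K_\lambda(u_0)\to0$ as $\lambda\to\infty$.
\end{thm}

Since $C$ is independent of the domain, the theorem passes to $\R^n$, where it characterizes the data that vanish in finite time; see Corollary \ref{cor:Rn}. The regularization time is also given by an exact formula.

\begin{thm}\label{thm:waiting}
Let $0\leq u_0\in L^p_{\Phi_1}$, and put $T_k:=T^*(u_0\one_{\{u_0>k\}})$ for $k>0$. Then
\begin{equation}\label{eq:tail}
\|u(\cdot,t)\|_{L^\infty(\Omega)}\leq\frac{p'k}{1-(T_k/t)^{p'}}\qquad\text{for all }t>T_k,
\end{equation}
and $T_b(u_0)=\lim_{k\to\infty}T_k$.
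\end{thm}

From these two theorems we obtain the answer for every pair $r\geq p>1$ in the weighted scale.

\begin{thm}\label{thm:lebesgue}
Let $n\geq1$ and $1<p\leq r<\infty$. The following hold with $C=C(n,p,r,\Omega)$.
\begin{itemize}
\item[(i)] If $r>r_c$, then \eqref{eq:CJWX} holds with $q=\frac{n+1}2$, also for $n=1$. If in addition $r>p$, it holds with $L^{r,\infty}_{\Phi_1}$ in place of $L^r_{\Phi_1}$.
\item[(ii)] If $r=r_c>p$ and $u_0\in L^{r_c,\infty}_{\Phi_1}$, then
\[
T^*(u_0)\leq C\|u_0\|_{L^{r_c,\infty}_{\Phi_1}}^{p-1},\qquad
T_b(u_0)\leq C\limsup_{k\to\infty}\Big(k^{r_c}\int_{\{u_0>k\}}\Phi_1\,\ud x\Big)^{1/q}.
\]
In particular, if $u_0\in L^{r_c}_{\Phi_1}$, then $u(\cdot,t)$ is bounded for every $t>0$.
\item[(iii)] If $r<r_c$, or if $r=r_c=p$, then there is $0\leq u_0\in L^r_{\Phi_1}$ such that $u(\cdot,t)$ is unbounded for every $t>0$.
\end{itemize}
\end{thm}

Thus smoothing holds at the borderline $r=r_c$ for every $p>\pBT$, although it fails there for $p=\pBT$. Part (iii) needs no upper bound on $p$. It also shows that limit solutions need not vanish in finite time when $p\geq\pBT$.

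We turn to \emph{ancient solutions}. By this we mean positive solutions $u\in C^2(\overline\Omega\times(-\infty,0))$ of $\partial_tu^p=\Delta u$ that vanish on $\partial\Omega$ and become extinct at $t=0$. In the variables
\begin{equation}\label{eq:rescale}
v(x,s)=\Big(\frac{p'}{-t}\Big)^{\frac1{p-1}}u(x,t),\qquad s=-p'\ln(-t),
\end{equation}
the equation reads $\partial_sv^p=\Delta v+v^p$. We say that $u$ is of \emph{type I} if $\|v(\cdot,s)\|_{L^\infty}$ stays bounded as $s\to-\infty$, and of \emph{type II} otherwise.

By \cite[Theorem 1.2]{CJWX}, if $p<\pBT$, then $v$ converges as $s\to-\infty$ to a classical stationary solution, so $u$ is of type I. For larger $p$ that theorem needs a growth assumption, and its authors suggest that $v$ may blow up. We prove that it can. The backward limits are the unbounded solutions $S\in C^2(\overline\Omega\setminus\{\xi\})$ of
\begin{equation}\label{eq:S}
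-\Delta S=S^p,\quad S>0\quad\text{in }\Omega,\qquad S=0\quad\text{on }\partial\Omega\setminus\{\xi\}.
\end{equation}
These exist for all $\xi\in\partial\Omega$ when $\pBT\leq p<\pS$; see \cite{DMP07,AKW,SZ} and Lemma \ref{lem:S}.

\begin{thm}\label{thm:ancient}
Let $n\geq2$, $\pBT\leq p<\pS$, $\xi\in\partial\Omega$ and $N>0$. For every unbounded solution $S$ of \eqref{eq:S}, there is an ancient solution $u$ such that $u\leq C(1-t)^{\frac1{p-1}}S$ for some $C>0$,
\[
v(\cdot,s)\to S\quad\text{in }L^p_{\Phi_1}\quad\text{as }s\to-\infty,
\]
and $\|u(\cdot,t)\|_{L^\infty(\Omega)}\geq(-t)^N$ for all sufficiently negative $t$. In particular, $u$ is of type II.
\end{thm}

Together with \cite[Theorem 1.2]{CJWX}, this shows that on any smooth bounded domain, and for $1<p<\pS$, all ancient solutions are of type I if and only if $p<\pBT$. We do not determine whether the blow-up is self-similar, and we do not treat ancient solutions for $p\geq\pS$.

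Let us indicate the origin of the tools. For $\lambda=0$, the quantity \eqref{eq:K} was used by Brezis--Cabr\'e \cite{BC98} and Kalton--Verbitsky \cite{KV99} to characterize the solvability of $-\Delta V=V^p+f$, and Lemma \ref{lem:majorant} is an argument from \cite{BC98}. Capacities related to this condition already occur in Pierre's work \cite{P87} on fast diffusion with measure data. The combination of Green potentials with the B\'enilan--Crandall inequality follows Bonforte--V\'azquez \cite{BV15} and \cite{BII23}. To our knowledge, the equivalence of the elliptic condition with smoothing and extinction is new. Its proof uses neither Sobolev inequalities nor Moser iteration.

The barriers for Theorem \ref{thm:ancient} are modeled on the classical ones for Fisher--KPP fronts. Generalized eigenfunctions were used to build such fronts in inhomogeneous media by Zlato\v s \cite{Z12}, and traveling waves were used to build ancient Yamabe flows by Daskalopoulos--del Pino--King--Sesum \cite{DDKS}.

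Section \ref{sec:prelim} contains the comparison arguments for potentials. Theorems \ref{thm:main} and \ref{thm:waiting} are proved in Section \ref{sec:two-sided}, Theorem \ref{thm:lebesgue} in Section \ref{sec:weighted}, and Theorem \ref{thm:ancient} in Section \ref{sec:ancient}.

\section{Preliminaries}\label{sec:prelim}

We write $d(x)=\operatorname{dist}(x,\partial\Omega)$, so that $\Phi_1\asymp d$. The Green operators satisfy $\lambda G_\lambda1\leq1$ and
\begin{equation}\label{eq:G-Phi}
(\lambda+\lambda_1)\int_\Omega G_\lambda f\,\Phi_1\,\ud x=\int_\Omega f\,\Phi_1\,\ud x\qquad\text{for }f\geq0.
\end{equation}
For $\xi\in\partial\Omega$, the Poisson kernel satisfies $P(x,\xi)\asymp d(x)|x-\xi|^{-n}$.

We use the following known properties of \eqref{eq:CDP}. See \cite{V07} for (a), \cite{BF24,CD88,JX23,JX25} for (b), and \cite{BC81} for (c).

\begin{thm}\label{thm:known}
\begin{itemize}
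\item[(a)] Limit solutions belong to $C([0,\infty);L^p_{\Phi_1})$ and form a semigroup. They increase with the datum and with the domain, and $u_0^p\mapsto u^p(\cdot,t)$ is a contraction in $L^1_{\Phi_1}$.
\item[(b)] If $u_0$ is bounded, then $\|u(\cdot,t)\|_{L^\infty}$ is nonincreasing and $T^*<\infty$. The solution is positive and smooth in $\Omega\times(0,T^*)$ and belongs to $C^2(\overline\Omega\times(0,T^*))$. For $\tau>0$, it has a modulus of continuity on $\overline\Omega\times[\tau,\infty)$ depending only on $p$, $\Omega$, $\tau$ and an upper bound for $u_0$.
\item[(c)] The function $t\mapsto t^{-1/(p-1)}u(x,t)$ is nonincreasing.
\end{itemize}
\end{thm}

Suppose that $u_0$ is bounded, and let $w=G_\lambda(u^p)$. Applying $G_\lambda$ to the identity $u^p(\cdot,t)-u_0^p=\Delta\int_0^tu\,\ud\tau$, we see that $w\in C(\overline\Omega\times[0,\infty))$ and that $\partial_tw=-u+\lambda G_\lambda u$ pointwise for $t>0$. Since $\lambda G_\lambda1\leq1$, H\"older's inequality gives
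\begin{equation}\label{eq:wt}
-u\leq\partial_tw\leq-u+(\lambda w)^{1/p}.
\end{equation}
We shall estimate the last term by Young's inequality: for $\tau>0$ and $\sigma\geq0$,
\begin{equation}\label{eq:young}
(\lambda\sigma)^{1/p}=\frac{\sigma^{1/p}\,\Gamma^{1/p'}}\tau\leq\frac{\sigma+\Gamma}\tau,
\qquad\text{where }\Gamma:=\lambda^{\frac1{p-1}}\tau^{p'}.
\end{equation}
Taking $\lambda=0$ and using monotone convergence, we obtain for every limit solution
\begin{equation}\label{eq:potential}
G(u^p(\cdot,t))+\int_0^tu(\cdot,\tau)\,\ud\tau=G(u_0^p).
\end{equation}

Our barriers may be unbounded, so we need the maximum principle in the following form.

\begin{lem}\label{lem:contact}
Let $\phi\in L^1_{\Phi_1}$ with $\phi_+$ locally bounded. If $G_\lambda\phi:\Omega\to[-\infty,\infty)$ attains a positive maximum at $\bar x$, then there is no ball centered at $\bar x$ in which $\phi<0$ a.e.
\end{lem}

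\begin{proof}
Let $D\Subset\Omega$ be a ball centered at $\bar x$, with Green operator $G^D_\lambda$. There is $c_D\in(0,1]$ such that
\[
G_\lambda\phi(\bar x)=G_\lambda^D\phi(\bar x)+\frac{c_D}{|\partial D|}\int_{\partial D}G_\lambda\phi .
\]
For bounded $\phi$ this is Green's formula. It extends to $\phi_+$ and $\phi_-$ by monotone convergence, and all terms are finite because $G_\lambda\phi_\pm(\bar x)<\infty$. If $\phi<0$ a.e. in $D$, the right-hand side is strictly less than the maximum, which is impossible.
\end{proof}

\begin{lem}\label{lem:barrier}
Let $u_0$ be bounded and $w=G_\lambda(u^p)$. Let $\kappa>0$, $0\leq F\in L^1_{\Phi_1}$ and $V=G_\lambda F$ satisfy $F\geq\kappa^{-p}V^p$ a.e. Let $\alpha,\beta\in C^1([0,\tau))$ be positive functions such that
\begin{equation}\label{eq:barrier}
\alpha'\sigma+\beta'>-\kappa^{-1}\alpha^{1/p}\sigma+\big(\lambda(\alpha\sigma+\beta)\big)^{1/p}
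\qquad\text{on }(0,\tau),\text{ for all }\sigma\geq0.
\end{equation}
If $w<\alpha V+\beta$ in $\Omega$ at $t=0$, then this inequality holds in $\Omega\times[0,\tau)$.
\end{lem}

\begin{proof}
Extended by zero to $\partial\Omega$, the function $V$ is lower semicontinuous. Hence $y=w-\alpha V-\beta$ is upper semicontinuous on $\overline\Omega\times[0,\tau)$, and it is negative for $t=0$ and on $\partial\Omega$. If the assertion fails, there is a first time $\bar t>0$ at which $y(\bar x,\bar t)\geq0$ for some $\bar x\in\Omega$. Since $y(x,\cdot)$ is continuous whenever $V(x)<\infty$, we have
\[
y(\cdot,\bar t)\leq0,\qquad y(\bar x,\bar t)=0,\qquad\partial_ty(\bar x,\bar t)\geq0.
\]
At time $\bar t$, the function $G_\lambda(u^p-\alpha F)$ therefore attains the positive maximum $\beta$ at $\bar x$. Moreover, $u^p-\alpha F$ is bounded above a.e. by the upper semicontinuous function $u^p-\alpha\kappa^{-p}V^p$. By Lemma \ref{lem:contact}, $u\geq\kappa^{-1}\alpha^{1/p}V$ at $(\bar x,\bar t)$. Now \eqref{eq:wt} and \eqref{eq:barrier}, with $\sigma=V(\bar x)$, give $\partial_ty(\bar x,\bar t)<0$, a contradiction.
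\end{proof}

The functional $K_\lambda$ is not obviously monotone in $u_0$, and we work with a monotone substitute. For $A>0$, a function $H\in L^1_{\Phi_1}$ is called a \emph{$(\lambda,A)$-majorant} of $u_0$ if
\[
G_\lambda(u_0^p)\leq H\qquad\text{and}\qquad G_\lambda(H^p)\leq A^pH\qquad\text{a.e. in }\Omega.
\]
If $K_\lambda(u_0)\leq A$, then $G_\lambda(u_0^p)$ is such a majorant.

\begin{lem}[cf. Brezis--Cabr\'e \cite{BC98}]\label{lem:majorant}
Let $H$ be a $(\lambda,A)$-majorant of $u_0\not\equiv0$, and set
\[
\kappa=p'(p-1)^{1/p}A,\qquad F=u_0^p+\frac{H^p}{(p-1)A^p},\qquad V=G_\lambda F.
\]
Then $F\in L^1_{\Phi_1}$ and $F\geq u_0^p+\kappa^{-p}V^p$ a.e. If $u_0$ and $H$ are bounded, then also $K_\lambda(u_0)\leq p'A$.
\end{lem}

\begin{proof}
By \eqref{eq:G-Phi}, $H^p\in L^1_{\Phi_1}$. The first assertion follows from $V\leq H+\frac H{p-1}=p'H$.

In the bounded case, $h=G_\lambda(u_0^p)$ and $V$ belong to $W^{2,m}(\Omega)$ for all $m<\infty$, and $\sigma:=V/h\geq1$ in $\Omega$. Let $\phi(\sigma)=(1-\sigma^{1-p})/(p-1)$. This function is concave, $\phi'(\sigma)=\sigma^{-p}$, and $\phi(\sigma)+(1-\sigma)\phi'(\sigma)\geq\phi(1)=0$. Hence, a.e. in $\Omega$,
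\begin{align*}
(\lambda-\Delta)\big(h\phi(\sigma)\big)
&=\phi'F+(\phi-\sigma\phi')u_0^p-h\phi''|\nabla\sigma|^2\\
&\geq\kappa^{-p}\phi'V^p+\big(\phi+(1-\sigma)\phi'\big)u_0^p\geq\kappa^{-p}h^p.
\end{align*}
Since $h\phi(\sigma)\geq0$, the maximum principle yields $\kappa^{-p}G_\lambda(h^p)\leq h\phi(\sigma)\leq h/(p-1)$. This means that $K_\lambda(u_0)\leq p'A$.
\end{proof}

\section{Two-Sided Smoothing Estimates}\label{sec:two-sided}

We begin with the upper bound.

\begin{lem}\label{lem:upper}
There is $C_1=C_1(p)$ such that, if $0\leq u_0\in L^p_{\Phi_1}$ has a $(\lambda,A)$-majorant, then
\[
\|u(\cdot,t)\|_{L^\infty(\Omega)}^{p-1}\leq\lambda t\qquad\text{for all }t\geq C_1A.
\]
\end{lem}

\begin{proof}
A majorant of $u_0$ is a majorant of $\min\{u_0,j\}$, so we may assume that $u_0$ is bounded and nontrivial. Take $\kappa$, $F$, $V$ from Lemma \ref{lem:majorant}. Let $\tau=(p'+1)\kappa$, and let $\Gamma$ be as in \eqref{eq:young}. For $\varepsilon>0$, put
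\[
\alpha(t)=(1-t/\tau)^{p'},\qquad\beta(t)=(\Gamma+2\varepsilon)e^{t/\tau}-\Gamma-\varepsilon .
\]
Then $\alpha'=-p'\alpha^{1/p}/\tau$, $\alpha\leq\alpha^{1/p}$ and $\beta'>(\beta+\Gamma)/\tau$. By \eqref{eq:young}, the right-hand side of \eqref{eq:barrier} is at most
\[
-\frac{p'+1}\tau\alpha^{1/p}\sigma+\frac{\alpha\sigma+\beta+\Gamma}\tau<\alpha'\sigma+\beta'.
\]
Also $w=G_\lambda(u^p)$ satisfies $w(\cdot,0)\leq V$, so Lemma \ref{lem:barrier} applies. Since $V<\infty$ a.e., letting $t\uparrow\tau$ and $\varepsilon\downarrow0$ gives
\[
w(\cdot,\tau)+\Gamma\leq e\,\Gamma.
\]

By \eqref{eq:wt} and \eqref{eq:young}, we have $\partial_t\big(e^{-t/\tau}(w+\Gamma)\big)\leq-e^{-t/\tau}u$. We integrate over $(\tau,2\tau)$ and use Theorem \ref{thm:known}(c) to get
\[
2^{-\frac1{p-1}}\,\tau\,u(x,2\tau)\leq\int_\tau^{2\tau}u(x,t)\,\ud t\leq e^2\,\Gamma.
\]
Thus $\|u(\cdot,2\tau)\|_{L^\infty}^{p-1}\leq2e^{2(p-1)}\lambda\tau$. As the $L^\infty$ norm is nonincreasing, the assertion holds for $t\geq2e^{2(p-1)}\tau=:C_1A$.
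\end{proof}

For the lower bound, the solution itself provides a majorant.

\begin{lem}\label{lem:lower}
Let $0\leq u_0\in L^p_{\Phi_1}$ be nontrivial. If $\|u(\cdot,\tau)\|_{L^\infty(\Omega)}^{p-1}\leq\lambda\tau$ for some $\tau>0$ and $\lambda\geq0$, then $K_\lambda(u_0)\leq4p'\tau$.
\end{lem}

\begin{proof}
The hypothesis is inherited by the data $\min\{u_0,j\}$, and the inequality $G_\lambda(h^p)\leq(4p'\tau)^ph$ passes to increasing limits. So we may assume that $u_0$ is bounded. Let $w=G_\lambda(u^p)$, let $\Gamma$ be as in \eqref{eq:young}, and set $H=w(\cdot,0)+\Gamma$. From $\lambda G_\lambda1\leq1$ we obtain
\[
w(\cdot,\tau)\leq\Gamma,\qquad G_\lambda(\Gamma^p)\leq\tau^p\,\Gamma;
\]
for $\lambda=0$ all these terms vanish. The two inequalities in \eqref{eq:wt} give, respectively,
\[
H\leq2\Gamma+\int_0^\tau u(\cdot,t)\,\ud t,\qquad w(\cdot,t)+\Gamma\leq e^{t/\tau}H.
\]
By Minkowski's inequality for the measure $G_\lambda(x,y)\,\ud y$,
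\[
\big(G_\lambda(H^p)\big)^{1/p}\leq2\tau\,\Gamma^{1/p}+\int_0^\tau w(\cdot,t)^{1/p}\,\ud t\leq(e+1)\,\tau H^{1/p}.
\]
Hence $H$ is a bounded $(\lambda,4\tau)$-majorant of $u_0$, and Lemma \ref{lem:majorant} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (ii) are Lemmas \ref{lem:upper} and \ref{lem:lower}, with $C=\max\{C_1,4p'\}$. Taking the infimum over $\lambda$ in (i) gives the upper bound in \eqref{eq:two-sided}. If $u(\cdot,t)$ is bounded, then (ii) applies to every $\lambda\geq t^{-1}\|u(\cdot,t)\|_{L^\infty}^{p-1}$. This gives the lower bound in \eqref{eq:two-sided} and, together with (i), the last assertion. The case $\lambda=0$ is \eqref{eq:extinction}.
\end{proof}

\begin{cor}\label{cor:Rn}
Let $0\leq u_0\in L^p_{\mathrm{loc}}(\R^n)$ be nontrivial. Let $u$ be the minimal solution in $\R^n$, that is, the increasing limit of the solutions in the balls $B_j$ with data $\min\{u_0,j\}$. Let $G_\lambda$ be the increasing limit of the Green operators $G^j_\lambda$ of $B_j$, and define $K_\lambda(u_0)$ by \eqref{eq:K}, with the value $\infty$ if $h\notin L^1_{\mathrm{loc}}$. Then the conclusions of Theorem \ref{thm:main} hold with $\Omega=\R^n$.
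\end{cor}

\begin{proof}
If $K_\lambda(u_0)\leq A$, the restriction of $h$ is a $(\lambda,A)$-majorant in each $B_j$, and (i) follows from Lemma \ref{lem:upper}. Under the hypothesis of (ii), the functions $h_j=G_\lambda^j(\min\{u_0,j\}^p)$ satisfy $G_\lambda^j(h_j^p)\leq(Ct)^ph_j$. For a fixed ball $D$ and large $j$, the kernels are bounded below on $D\times D$ by a positive constant. Therefore $\int_Dh_j^p\leq C'\inf_Dh_j$ with $C'$ independent of $j$, and $h_j$ is bounded in $L^p(D)$. Monotone convergence gives (ii).
\end{proof}

For $n\geq3$ and $p>\frac n{n-2}$, the result of Maz'ya--Verbitsky \cite{MV95} allows one to restate the extinction criterion $K_0(u_0)<\infty$ in terms of the Riesz capacity: $\int_Eu_0^p\,\ud x\leq C\operatorname{cap}_{2,p'}(E)$ for all compact $E\subset\R^n$.

\begin{proof}[Proof of Theorem \ref{thm:waiting}]
Let $u^\sharp$ and $u^\flat$ be the solutions with data $u_0^\sharp=u_0\one_{\{u_0>k\}}$ and $u_0^\flat=u_0\one_{\{u_0\leq k\}}$. Both lie below $u$, and $u^\flat\leq k$. Let $t>T_k$. We apply \eqref{eq:potential} to the three solutions, at the points where $G(u_0^p)<\infty$. This gives
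\begin{align*}
\int_0^tu\,\ud\tau&\leq G(u_0^p)-G\big(u^\flat(\cdot,t)^p\big)=G\big((u_0^\sharp)^p\big)+\int_0^tu^\flat\,\ud\tau,\\
\int_0^{T_k}u\,\ud\tau&\geq\int_0^{T_k}u^\sharp\,\ud\tau=G\big((u_0^\sharp)^p\big).
\end{align*}
Subtracting and using Theorem \ref{thm:known}(c), we find
\[
kt\geq\int_{T_k}^tu(x,\tau)\,\ud\tau\geq\frac t{p'}\big(1-(T_k/t)^{p'}\big)u(x,t)\qquad\text{for a.e. }x.
\]
This is \eqref{eq:tail}. As $T_k$ is nonincreasing in $k$, it follows that $T_b(u_0)\leq\lim_kT_k$.

Conversely, suppose that $u(\cdot,t)$ is bounded. Then $u^\sharp(\cdot,t)$ is bounded uniformly in $k$, and it tends to zero in $L^p_{\Phi_1}$ by the contraction property. Hence $u^\sharp(\cdot,t)^p\to0$ in $L^{n+1}(\Omega)$, and $G(u^\sharp(\cdot,t)^p)\leq\varepsilon_k$ for some positive numbers $\varepsilon_k\to0$. The constant $\varepsilon_k$ is a $(0,A_k)$-majorant of $u^\sharp(\cdot,t)$, where $A_k^p=\varepsilon_k^{p-1}\|G1\|_{L^\infty}$. By Lemma \ref{lem:upper}, $T_k\leq t+C_1A_k$. Thus $\lim_kT_k\leq t$.
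\end{proof}

\section{Weighted Smoothing Effects}\label{sec:weighted}

\subsection{Marcinkiewicz data}
We use the linear estimate of Fila--Souplet--Weissler \cite{FSW01} for the Dirichlet heat semigroup:
\begin{equation}\label{eq:FSW}
\|e^{t\Delta}f\|_{L^b_{\Phi_1}}\leq Ct^{-q(\frac1a-\frac1b)}\|f\|_{L^a_{\Phi_1}},\qquad1\leq a\leq b\leq\infty,\quad t>0.
\end{equation}
Let $X=L^{r,\infty}_{\Phi_1}$ if $r>p$, and $X=L^p_{\Phi_1}$ if $r=p$. In both cases $L^r_{\Phi_1}\subset X\subset L^p_{\Phi_1}$.

\begin{lem}\label{lem:mapping}
Assume either that $r\geq p$, $r>r_c$ and $\lambda>0$, or that $r=r_c>p$ and $\lambda=0$. Then
\[
\|G_\lambda(H^p)\|_X\leq N_\lambda\|H\|_X^p\qquad\text{for all }0\leq H\in X,
\]
where $N_\lambda=C\lambda^{r_c/r-1}$ in the first case and $N_0=C$ in the second.
\end{lem}

\begin{proof}
Consider the pairs $1\leq a<b<\infty$ with $q(\frac1a-\frac1b)=r_c/r$. One of them is $(r/p,r)$. If $r>r_c$, then \eqref{eq:FSW} and the formula $G_\lambda=\int_0^\infty e^{-\lambda t}e^{t\Delta}\,\ud t$ show that $G_\lambda:L^a_{\Phi_1}\to L^b_{\Phi_1}$ has norm at most $C\lambda^{r_c/r-1}$. This proves the lemma when $r=p$.

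If $r=r_c$, then $a<q$. Let $\|f\|_{L^a_{\Phi_1}}=1$ and split the time integral for $Gf$ at $\tau$. The first part has $L^a_{\Phi_1}$ norm at most $C\tau$, and the second is bounded by $C\tau^{1-q/a}$. Given $k>0$, choose $\tau$ so that the latter bound equals $k/2$. Then
\[
\int_{\{|Gf|>k\}}\Phi_1\,\ud x\leq(C\tau/k)^a=Ck^{-b},
\]
so $G$ is of weak type $(a,b)$.

When $r>p$, there are admissible pairs on both sides of $(r/p,r)$. In either case, the Marcinkiewicz interpolation theorem for Lorentz spaces \cite{H66} shows that $G_\lambda:L^{r/p,\infty}_{\Phi_1}\to L^{r,\infty}_{\Phi_1}$ has norm at most $N_\lambda$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lebesgue}(i) and (ii)]
Let $0\not\equiv u_0\in X$, and put $m=N_\lambda\|u_0\|_X^p$ and $A=4N_\lambda\|u_0\|_X^{p-1}$. Then $A^{-p}N_\lambda(4m)^p=m$. Define an increasing sequence by
\[
H_0=G_\lambda(u_0^p),\qquad H_{i+1}=H_0+A^{-p}G_\lambda(H_i^p).
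\]
We have $\|H_0\|_X\leq m$ and $\|f_1+f_2\|_X\leq2\|f_1\|_X+2\|f_2\|_X$. By Lemma \ref{lem:mapping} and induction, $\|H_i\|_X\leq4m$ for all $i$. The limit of $H_i$ is therefore a $(\lambda,A)$-majorant of $u_0$. By Lemma \ref{lem:upper},
\begin{equation}\label{eq:from-X}
\|u(\cdot,t)\|_{L^\infty}^{p-1}\leq\lambda t\qquad\text{whenever }t\geq4C_1N_\lambda\|u_0\|_X^{p-1}.
\end{equation}
If $r>r_c$, the choice $\lambda=\big(C\|u_0\|_X^{p-1}/t\big)^{r/(r-r_c)}$, with $C$ large, gives (i). If $r=r_c>p$, then \eqref{eq:from-X} with $\lambda=0$ is the bound for $T^*$ in (ii). Applied to $u_0\one_{\{u_0>k\}}$, it gives
\[
T_k\leq C\sup_{l\geq k}\Big(l^{r_c}\int_{\{u_0>l\}}\Phi_1\,\ud x\Big)^{1/q}.
\]
The right-hand side tends to zero if $u_0\in L^{r_c}_{\Phi_1}$. The rest of (ii) follows from Theorem \ref{thm:waiting}.
\end{proof}

\subsection{Counterexamples}
Fix $\xi\in\partial\Omega$. For small $\varepsilon>0$, let $y_\varepsilon$ be the point of the inner normal at distance $2\varepsilon$ from $\xi$, and set $\psi_\varepsilon=\varepsilon^{-2/(p-1)}\one_{B_\varepsilon(y_\varepsilon)}$. Let $\hat u$ be the solution in the unit ball with datum $1$, and let $\tau_0>0$ be its extinction time. By scaling and domain monotonicity, the solution with datum $\psi_\varepsilon$ lies above $\varepsilon^{-2/(p-1)}\hat u((x-y_\varepsilon)/\varepsilon,t)$ in $B_\varepsilon(y_\varepsilon)$. Thus
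\begin{equation}\label{eq:bump}
T^*(\psi_\varepsilon)\geq\tau_0,\qquad\|\psi_\varepsilon\|_{L^r_{\Phi_1}}^r\asymp\varepsilon^{\frac{2(r_c-r)}{p-1}}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lebesgue}(iii)]
Note that $T^*(cu_0)=c^{p-1}T^*(u_0)$ for $c>0$. We claim that $T^*$ is unbounded on the nonnegative part of the unit ball of $L^r_{\Phi_1}$. For $r<r_c$, this follows from \eqref{eq:bump}.

For $r=r_c=p$, that is, $p=\pBT$, take $\phi_j\geq0$ supported in $\Omega\cap B_{1/j}(\xi)$ with $\|\phi_j\|_{L^p_{\Phi_1}}=1$. The functions $h_j=G(\phi_j^p)$ converge pointwise to a positive multiple of $P(\cdot,\xi)$. Integrating $G(h_j^p)\leq K_0(\phi_j)^ph_j$ against $\Phi_1$ and using \eqref{eq:G-Phi}, we get $K_0(\phi_j)\geq\|h_j\|_{L^p_{\Phi_1}}$. Since $P(\cdot,\xi)\notin L^{\pBT}_{\Phi_1}$, Fatou's lemma gives $K_0(\phi_j)\to\infty$. The claim follows from \eqref{eq:extinction}.

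Now choose $f_j\geq0$ in the unit ball with $T^*(2^{-j}f_j)\geq j$, and let $u_0=\sum_j2^{-j}f_j$. By comparison, $T^*(u_0)=\infty$. Since bounded solutions vanish in finite time, $u(\cdot,t)$ is never bounded.
\end{proof}

\begin{rem}
Let $r=r_c>p$. The data $\psi_\varepsilon$ show that $\|u(\cdot,t)\|_{L^\infty}$ cannot be bounded, for all $t>0$, in terms of $t$ and $\|u_0\|_{L^{r_c}_{\Phi_1}}$ alone. Also, the delay allowed by Theorem \ref{thm:lebesgue}(ii) does occur. Indeed, $u_0=|x-\xi|^{-2/(p-1)}$ belongs to $L^{r_c,\infty}_{\Phi_1}$, and $u_0\one_{\{u_0>k\}}\geq3^{-2/(p-1)}\psi_\varepsilon$ for small $\varepsilon$. Hence $T_b(u_0)\geq\tau_0/9$ by Theorem \ref{thm:waiting}.
\end{rem}

\section{Ancient Solutions}\label{sec:ancient}

Throughout this section, $n\geq2$, $\pBT\leq p<\pS$, $\xi=0$ and $P=P(\cdot,0)$. We perturb $S$ downward along a solution of the linearized equation whose size relative to $S$ tends to infinity at the origin. The perturbation removes the singularity. Its relative size grows slowly, and this allows us to control the nonlinear terms.

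\subsection{Singular stationary solutions}
The next lemma is not new. It is due to \cite{DMP07} for $p$ near $\pBT$ and to \cite{SZ} in the whole range; see also \cite{AKW}. As only one singular point is needed, we can include a short proof.

\begin{lem}\label{lem:S}
Problem \eqref{eq:S} has an unbounded solution.
\end{lem}

\begin{proof}
The bounded positive solutions of $S=G(S^p)$ satisfy $\|S\|_{L^\infty}^{p-1}\geq\|G1\|_{L^\infty}^{-1}$. By the a priori bounds of Gidas--Spruck \cite{GS81}, they form a compact subset of $C(\overline\Omega)$. So there is $c_0>0$ such that each of them satisfies $\int_\Omega S\Phi_1\,\ud x>c_0$.

Choose nontrivial $0\leq\phi_j\in C_c^\infty(\Omega\cap B_{1/j})$. Consider the solutions $(\tau,S)\in[0,\infty)\times C(\overline\Omega)$ of $S=G(S_+^p+\tau\phi_j)$. They satisfy
\begin{equation}\label{eq:test-Phi}
\int_\Omega(S^p+\tau\phi_j)\Phi_1\,\ud x=\lambda_1\int_\Omega S\Phi_1\,\ud x.
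\end{equation}
For fixed $j$, this bounds $\tau$, and then \cite{GS81} bounds $S$. At $\tau=0$, the zero solution is isolated and has index one. By Leray--Schauder continuation \cite{R71}, the component of $(0,0)$, being bounded, contains a point $(0,S)$ with $S\neq0$. By connectedness, it contains a point $(\tau_j,S_j)$ with $\int_\Omega S_j\Phi_1\,\ud x=c_0$.

Outside $B_{1/j}$, the function $S_j$ solves $-\Delta S_j=S_j^p$ with zero boundary values. The universal local estimates for $p<\pS$ bound $S_j$ on $\Omega\setminus B_\rho$, uniformly in $j>2/\rho$; see Pol\'a\v cik--Quittner--Souplet \cite{PQS07} and, at the boundary, the proof of \cite[Theorem 1.5]{BPV}. So a subsequence converges in $C^2_{\mathrm{loc}}(\overline\Omega\setminus\{0\})$ to some $S\geq0$. By \eqref{eq:test-Phi}, $S_j$ is bounded in $L^p_{\Phi_1}$, and hence $\int_\Omega S\Phi_1\,\ud x=c_0$. Thus $S$ solves \eqref{eq:S}. If it were bounded, it would satisfy $S=G(S^p)$, contrary to the choice of $c_0$.
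\end{proof}

From now on, $S$ is any unbounded solution of \eqref{eq:S}, and constants may depend on $S$. Set
\[
a=\frac2{p-1},\qquad b=2a+2-n,\qquad
\ell(\rho)=\begin{cases}1,&p>\pBT,\\ \ln(e\operatorname{diam}\Omega/\rho),&p=\pBT.\end{cases}
\]
Our assumptions on $p$ mean that $a\leq n-1$ and $b>0$. Bidaut-V\'eron--Ponce--V\'eron \cite[Theorems 1.2, 1.3 and 1.5]{BPV} proved that $S\leq C|x|^{-a}$, and that $|x|^a\ell(|x|)^{a/2}S(x)$ has a positive finite limit as $x\to0$ along the inner normal.

We shall use the boundary Harnack inequality, rescaled to annuli; see \cite{BCN96}. Let $\rho$ be small, and let $\Psi>0$ solve $-\Delta\Psi=c(x)\Psi$ in $\Omega\setminus\overline{B_{\rho/4}}$, with $|c(x)|\leq C|x|^{-2}$ and $\Psi=0$ on $\partial\Omega\setminus\overline{B_{\rho/4}}$. Then the values of $\Psi/d$ on $\Omega\cap(B_{2\rho}\setminus B_{\rho/2})$ are comparable, with a constant independent of $\rho$ and $\Psi$. They are also comparable on $\Omega\setminus B_\rho$, with a constant depending on $\rho$. Applied to $S$, this gives
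\begin{equation}\label{eq:S-size}
S\asymp d(x)|x|^{-1-a}\ell(|x|)^{-a/2},\qquad
g_*:=\frac PS\asymp|x|^{-(n-1-a)}\ell(|x|)^{a/2}\qquad\text{in }\Omega.
\end{equation}
In particular, $g_*\to\infty$ at the origin.

By the Riesz--Martin representation, a positive superharmonic function $\Psi\in C^2(\overline\Omega\setminus\{0\})$ vanishing on $\partial\Omega\setminus\{0\}$ satisfies
\begin{equation}\label{eq:Martin}
\Delta\Psi\in L^1_{\Phi_1},\qquad\Psi=G(-\Delta\Psi)+cP\quad\text{for some }c\geq0.
\end{equation}
For $\Psi=S$ we must have $c=0$. Therefore the positive operator
\[
\M\phi:=S^{-1}G(S^p\phi)
\]
satisfies $\M1=1$.

\subsection{Slowly growing eigenfunctions}

\begin{lem}\label{lem:g}
For each $\delta\in(0,1)$ there is a positive function $g\in C^1(\overline\Omega\setminus\{0\})\cap C^\infty(\Omega)$ such that
\begin{equation}\label{eq:g}
\M g=\frac g{1-\delta},\qquad\operatorname{div}(S^2\nabla g)=\delta S^{p+1}g,\qquad\lim_{x\to0}g(x)=\infty.
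\end{equation}
Moreover, $g(x)\geq c\,\bar g(|x|)$ for some $c>0$, where $\bar g(\rho):=\sup_{\Omega\setminus B_\rho}g$.
\end{lem}

\begin{proof}
With $\phi_j$ as in the preceding proof, let $\Psi_j=S\sum_{i\geq0}(1-\delta)^i\M^{i+1}\phi_j$. The series converges uniformly, so $\Psi_j$ vanishes on $\partial\Omega\setminus\{0\}$, and
\[
-\Delta\Psi_j=(1-\delta)S^{p-1}\Psi_j+S^p\phi_j.
\]
Normalize $\Psi_j$ at a fixed point of $\Omega$. By the Harnack inequality and Schauder estimates, a subsequence converges in $C^2_{\mathrm{loc}}(\overline\Omega\setminus\{0\})$ to a positive solution of $-\Delta\Psi=(1-\delta)S^{p-1}\Psi$ vanishing on $\partial\Omega\setminus\{0\}$. By \eqref{eq:S-size},
\[
\int_\Omega S^{p-1}P\,\Phi_1\,\ud x\geq c\int_0^{\rho_0}\frac{\ud\rho}{\rho\,\ell(\rho)}=\infty
\]
for some $\rho_0>0$. Hence the coefficient of $P$ in \eqref{eq:Martin} vanishes.

Put $g=\Psi/S$. By the Hopf lemma, $g$ is positive and $C^1$ on $\overline\Omega\setminus\{0\}$, and it satisfies both equations in \eqref{eq:g}. The vector field $S^2\nabla g=S\nabla\Psi-\Psi\nabla S$ vanishes on $\partial\Omega\setminus\{0\}$. So, for every Lipschitz function $\varphi$ vanishing near the origin,
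\begin{equation}\label{eq:g-weak}
\int_\Omega S^2\nabla g\cdot\nabla\varphi\,\ud x=-\delta\int_\Omega S^{p+1}g\varphi\,\ud x.
\end{equation}
The choice $\varphi=(g-\sup_{\Omega\cap\partial B_\rho}g)_+\one_{\{|x|>\rho\}}$ shows that $\bar g(\rho)=\sup_{\Omega\cap\partial B_\rho}g$. The Harnack inequality then gives $g(x)\geq c\,\bar g(|x|)$. Finally, $g$ is unbounded because $\M1=1$ and $\M g=g/(1-\delta)$. Thus $\bar g(\rho)\to\infty$ as $\rho\to0$, and $g\to\infty$ at the origin.
\end{proof}

The next estimate relies on the inequality $b>0$.

\begin{lem}\label{lem:slow}
There are $\delta_0,C_*>0$ such that, for $0<\delta\leq\delta_0$ and some $C_\delta>0$,
\begin{equation}\label{eq:slow}
\frac{g(y)}{g(x)}\leq C_\delta\Big[1+\Big(\frac{g_*(y)}{g_*(x)}\Big)^{C_*\delta}\Big]\qquad\text{for all }x,y\in\Omega.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal U$ be a neighborhood of the origin in $\Omega$ that is mapped onto a half-ball of small radius $\rho_0$ by a chart flattening the boundary. Let $\ud\nu=\one_{\mathcal U}\,S^2|x|^{-2}\,\ud x$. We first prove the Hardy inequality
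\begin{equation}\label{eq:Hardy}
\int\varphi^2\,\ud\nu\leq C\int_\Omega S^2|\nabla\varphi|^2\,\ud x
\end{equation}
for Lipschitz functions $\varphi$ vanishing near the origin. Let $(\rho,\theta)$ be polar coordinates in the half-ball, and let $\omega(\rho)=\rho^{-b}\ell(\rho)^{-a}$. By \eqref{eq:S-size}, $S^2\,\ud x\asymp\theta_n^2\,\rho\,\omega(\rho)\,\ud\rho\,\ud\theta$. If $\rho_0$ is small, then $-\omega'\geq b\omega/(2\rho)$ on $(0,\rho_0)$. Integrating by parts along a ray and dropping the nonpositive boundary term at $\rho_0$, we get
\[
\frac b2\int_0^{\rho_0}\frac\omega\rho\,\varphi^2\,\ud\rho\leq2\int_0^{\rho_0}\omega\,|\varphi\,\partial_\rho\varphi|\,\ud\rho.
\]
The Cauchy--Schwarz inequality and integration in $\theta$ give \eqref{eq:Hardy}. We also see that $\nu(\{|x|>\rho\})\asymp\omega(\rho)$ for small $\rho$.

The level sets of $g$ are null sets, since $\Delta g\neq0$ wherever $\nabla g=0$. So for $i\geq1$ we can choose decreasing radii $\rho_i$ and increasing levels $m_i$ with
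\[
\nu(\{|x|>\rho_i\})=\nu(\{g\leq m_i\})=e^i.
\]
Let $\ell_i=1$ if $p>\pBT$ and $\ell_i=i$ if $p=\pBT$. Then $\ell(\rho_i)\asymp\ell_i$. By \eqref{eq:S-size}, $S^{p+1}\,\ud x\leq C\ell(|x|)^{-1}\,\ud\nu$ in $\mathcal U$. Splitting the integral at the radius $\rho_{\lceil i/2\rceil}$, we obtain
\[
\int_{\{g\leq m_{i+1}\}}S^{p+1}\,\ud x\leq C+Ce^{i/2}+\frac{Ce^i}{\ell_i}\leq\frac{Ce^i}{\ell_i}.
\]
Now take $\varphi=\min\{1,(m_{i+1}-g)_+/(m_{i+1}-m_i)\}$ in \eqref{eq:Hardy} and \eqref{eq:g-weak}. This yields
\[
(m_{i+1}-m_i)e^i\leq C(m_{i+1}-m_i)\int_\Omega S^2|\nabla\varphi|^2\,\ud x
=C\delta\int_\Omega S^{p+1}g\varphi\,\ud x\leq C\delta\,m_{i+1}\frac{e^i}{\ell_i}.
\]
The constants so far do not depend on $\delta$. Hence there are $\delta_0,C_0>0$ such that
\begin{equation}\label{eq:levels}
0<\ln\frac{m_{i+1}}{m_i}\leq\frac{C_0\delta}{\ell_i}\qquad\text{for }0<\delta\leq\delta_0,\quad i\geq1.
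\end{equation}

It remains to relate the levels to the radii. By Lemma \ref{lem:g},
\[
\{g<c\,\bar g(\rho_i)\}\subset\{|x|>\rho_i\}\subset\{g\leq\bar g(\rho_i)\}.
\]
Comparing measures, we find $m_{i-1}\leq\bar g(\rho_i)\leq m_{i+1}/c$ for $i\geq2$. By \eqref{eq:levels} and \eqref{eq:S-size}, on the shell $\{\rho_{i+1}\leq|x|\leq\rho_i\}$ we therefore have
\[
g\asymp m_i,\qquad g_*\asymp\exp\Big(c_1\sum_{j<i}\frac1{\ell_j}\Big),
\]
uniformly in $i\geq2$. Here $c_1=(n-1-a)/b$ if $p>\pBT$, and $c_1=a/2$ if $p=\pBT$. Outside $B_{\rho_2}$, both functions are comparable to $1$. Summing \eqref{eq:levels}, we obtain \eqref{eq:slow} with $C_*=C_0/c_1$.
\end{proof}

\begin{lem}\label{lem:g2}
Suppose that $\delta\leq\delta_0$ and $\mu:=2C_*\delta<1/2$. Then there are $g_2\in C(\Omega)$ and $C_\delta>0$ such that $S^pg_2\in L^1_{\Phi_1}$ and
\[
g^2\leq g_2\leq C_\delta\,g^2,\qquad g^2\leq\M g_2\leq\frac{g_2}{1-2\mu}.
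\]
\end{lem}

\begin{proof}
By concavity of the geometric mean, $Sg_*^\mu=S^{1-\mu}P^\mu$ satisfies $-\Delta(Sg_*^\mu)\geq(1-\mu)S^pg_*^\mu$. A positive superharmonic function dominates its Green potential, so $\M(g_*^\mu)\leq g_*^\mu/(1-\mu)$. Squaring \eqref{eq:slow} and applying $\M^j$ in the variable $y$, we get
\[
\M^j(g^2)\leq C_\delta(1-\mu)^{-j}g^2\qquad\text{for all }j\geq0.
\]
Hence $g_2:=\sum_{j\geq0}(1-2\mu)^j\M^j(g^2)$ satisfies $g^2\leq g_2\leq C_\delta g^2$ and
\[
g_2=g^2+(1-2\mu)\M g_2.
\]
Since $\M g_2$ is finite, $S^pg_2\in L^1_{\Phi_1}$. Since $g_2$ is also locally bounded, $\M g_2$ is continuous in $\Omega$, and so is $g_2$. Finally, $\M g_2\geq\M(g^2)\geq(\M g)^2\geq g^2$ by Jensen's inequality.
\end{proof}

\subsection{Construction of type II solutions}

\begin{proof}[Proof of Theorem \ref{thm:ancient}]
Let $\gamma=1-(1-\delta)/p>1/p'$. We fix $\delta\leq1/2$ so small that Lemma \ref{lem:g2} applies and
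\begin{equation}\label{eq:delta}
\frac1{A_0}:=\frac1p-\frac{(1-2\gamma)_+}{1-2\mu}>0,\qquad\frac a{2np\mu}>N.
\end{equation}
This is possible because the first expression tends to $\min\{1/p,1/p'\}$ as $\delta\to0$. Define
\[
z=e^{\gamma s}g,\qquad\underline z=z-A_0e^{2\gamma s}g_2.
\]
By Lemma \ref{lem:g2}, $(2\gamma-1)\M g_2+g_2/p\geq g^2/A_0$. Together with \eqref{eq:g}, this gives
\begin{equation}\label{eq:z}
(\partial_s-1)\M z=-\frac zp,\qquad(\partial_s-1)\M\underline z\leq-\frac{\underline z}p-z^2.
\end{equation}
Since $A_0>1$, we also have, for some $C_2\geq1$,
\begin{equation}\label{eq:z-size}
\underline z\leq\min\{1,z\},\qquad z-C_2z^2\leq\M\underline z\leq2z-z^2.
\end{equation}

\textbf{Step 1. Approximate solutions.}
For $k\in\mathbb N$, let $u_k$ be the solution starting at time $t_k=-e^{k/p'}$ whose rescaling \eqref{eq:rescale} satisfies
\[
v_k(\cdot,-k)=S\,\big(1-z(\cdot,-k)\big)_+^{1/p}.
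\]
This datum vanishes near the origin, so it is bounded.

We claim that $u_k\leq U:=(-t/p')^{1/(p-1)}S$ for $t_k\leq t<0$. Before $u_k$ vanishes, both functions are smooth positive solutions in $\Omega$. By Kato's inequality, $\partial_t(u_k^p-U^p)_+\leq\Delta(u_k-U)_+$. We test with $\varepsilon\zeta(\Phi_1/\varepsilon)$, where $\zeta$ is smooth and convex, $\zeta=0$ on $[0,1]$ and $\zeta'=1$ on $[2,\infty)$. The Laplacian of this function is at most $C\varepsilon^{-1}\one_{\{\Phi_1\leq2\varepsilon\}}$. So the right-hand side contributes at most $C\sup_{\{\Phi_1\leq2\varepsilon\}}u_k(\cdot,t)$, which tends to zero boundedly as $\varepsilon\to0$. Integration in time proves the claim.

Thus $\chi:=1-v_k^p/S^p$ takes values in $[0,1]$, and $S\M\chi=S-G(v_k^p)$. The rescaled equation gives $\partial_sG(v_k^p)=G(v_k^p)-v_k$, that is, $(\partial_s-1)\M\chi=(1-\chi)^{1/p}-1$. The Taylor coefficients of $1-(1-\chi)^{1/p}$ are nonnegative and sum to one. Therefore
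\begin{equation}\label{eq:chi}
-\frac\chi p-\chi^2\leq(\partial_s-1)\M\chi\leq-\frac\chi p.
\end{equation}

\textbf{Step 2. Comparison of potentials.}
We show that
\begin{equation}\label{eq:sandwich}
\M\underline z(\cdot,s-\sigma)\leq\M\chi(\cdot,s)\leq\M z(\cdot,s)\qquad\text{for all }s\geq-k,\ \sigma\geq0.
\end{equation}
Let $y=G(S^p\phi)=S\M\phi$, where either $\phi=\chi-z$ or $\phi=\underline z(\cdot,s-\sigma)-\chi$. At $s=-k$ we have $\chi=\min\{1,z\}$, so $y\leq0$ by \eqref{eq:z-size}. Fix $s_1>-k$. Uniformly for $s\in[-k,s_1]$, the function $y$ is negative near the origin, because $g\to\infty$. Away from the origin, $|y|\leq CS$, which tends to zero at $\partial\Omega$.

If $y$ is positive somewhere, then $e^{-2s}y$ attains a positive maximum at a point of $\Omega\times(-k,s_1]$. At this point $(\partial_s-1)y\geq y>0$, and $\phi\geq0$ by Lemma \ref{lem:contact} and the continuity of $\phi$. In the first case this means $\chi\geq z$. In the second it means $0\leq\chi\leq\underline z\leq z$, where $\underline z$ and $z$ are evaluated at time $s-\sigma$. In both cases, \eqref{eq:z} and \eqref{eq:chi} give $(\partial_s-1)y\leq0$, a contradiction. This proves \eqref{eq:sandwich}.

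Let $\varepsilon_0=1/(4C_2)$. If $z(x,s)\geq2\varepsilon_0$, we choose $\sigma\geq0$ with $z(x,s-\sigma)=2\varepsilon_0$. Then \eqref{eq:z-size} and \eqref{eq:sandwich} give $\M\chi(x,s)\geq\varepsilon_0$. On the set $\{z(\cdot,s)<2\varepsilon_0\}$, the function $S$ is bounded. Hence
\begin{equation}\label{eq:gap}
G(v_k^p(\cdot,s))\leq(1-\varepsilon_0)S+C(s)\qquad\text{for }s\geq-k,
\end{equation}
where $C(s)$ is independent of $k$.

\textbf{Step 3. Uniform bounds.}
Fix $t_0<0$, and consider those $k$ for which $t_k\leq t_0$. Define $\vartheta\in(0,1)$ by $(1-\vartheta)^{p'}=1-\varepsilon_0$, and set
\[
\alpha(t)=\Big(\frac{\vartheta t_0-t}{p'}\Big)^{p'},\qquad\beta(t)=\beta_0+t-t_0\qquad\text{for }t_0\leq t<\vartheta t_0.
\]
By \eqref{eq:gap}, there is $\beta_0>0$, independent of $k$, such that $G(u_k^p)<\alpha S+\beta$ at $t=t_0$. Since $\alpha'=-\alpha^{1/p}$ and $\beta'>0$, Lemma \ref{lem:barrier} applies with $\lambda=0$, $\kappa=1$ and $V=S$. It gives
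\[
G(u_k^p(\cdot,\vartheta t_0))\leq\beta_0+|t_0|.
\]
We now use \eqref{eq:potential} and Theorem \ref{thm:known}(c) with initial time $\vartheta t_0$ to obtain
\[
\frac{\vartheta|t_0|}{2p'}\,u_k\Big(x,\frac{\vartheta t_0}2\Big)\leq\int_{\vartheta t_0}^{\vartheta t_0/2}u_k(x,t)\,\ud t\leq\beta_0+|t_0|.
\]
The number $\vartheta$ does not depend on $t_0$. So for every $t<0$, the norms $\|u_k(\cdot,t)\|_{L^\infty}$ stay bounded as $k\to\infty$.

\textbf{Step 4. The limit.}
By Theorem \ref{thm:known}(b), a subsequence of $u_k$ converges locally uniformly on $\overline\Omega\times(-\infty,0)$ to a function $u_\infty\leq U$. By the contraction property, on each interval $[t,0)$ it is the solution with the bounded datum $u_\infty(\cdot,t)$. By \eqref{eq:sandwich}, its rescaling satisfies
\begin{equation}\label{eq:limit}
G\big(S^p-v_\infty^p(\cdot,s)\big)\leq2e^{\gamma s}gS.
\end{equation}
We evaluate this at a fixed point $x_0\in\Omega$. Since the Green kernel satisfies $G(x_0,\cdot)\geq c\,\Phi_1$, we get
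\[
0\leq\int_\Omega\big(S^p-v_\infty^p(\cdot,s)\big)\Phi_1\,\ud x\leq Ce^{\gamma s}.
\]
As $v_\infty\leq S$, it follows that $v_\infty(\cdot,s)\to S$ in $L^p_{\Phi_1}$ as $s\to-\infty$.

For very negative $s$, choose $x_s$ on the inner normal at the origin with $e^{\gamma s}g(x_s)=1/4$. Then $x_s\to0$. By \eqref{eq:slow} and \eqref{eq:S-size}, we have $g(x_s)\leq C|x_s|^{-n\mu}$ and $S(x_s)\geq c|x_s|^{-a/2}$. Hence \eqref{eq:limit} and $\gamma p'>1$ yield
\begin{equation}\label{eq:growth}
\|G1\|_{L^\infty}\|v_\infty(\cdot,s)\|_{L^\infty}^p\geq G(v_\infty^p(\cdot,s))(x_s)\geq\frac12S(x_s)\geq c\,e^{-\frac{a\gamma s}{2n\mu}}\geq c\,(-t)^{\frac a{2n\mu}}.
\end{equation}

The solution $u_\infty$ is nontrivial and lies below $U$, so it has an extinction time $T\in(-\infty,0]$. By Theorem \ref{thm:known}(b), $u(x,t):=u_\infty(x,t+T)$ is an ancient solution, and $u\leq C(1-t)^{1/(p-1)}S$. Since $(t+T)/t\to1$ as $t\to-\infty$, the rescaling of $u$ also converges to $S$ in $L^p_{\Phi_1}$. As $S$ is unbounded, $u$ is of type II. The lower bound for $\|u(\cdot,t)\|_{L^\infty}$ follows from \eqref{eq:growth} and \eqref{eq:delta}.
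\end{proof}

\end{document}
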